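\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Wheels and cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear relations between the Jacobi diagrams that consist of
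two wheels joined along a spoke. They are the odd period polynomials of the cusp
forms for $\SL_2(\Z)$. It follows that, once the bubble is inverted, all wheels
are generated by the wheels with $4$, $6$, $8$ and $12$ spokes. None of these
four can be omitted. This gives universal formulas for the invariants
$\tr(\ad x)^n$ of Lie algebras and superalgebras with nondegenerate Killing
form. We also show that chains of three wheels span a hyperplane in the space of
three-loop diagrams with a fixed even number $n\geq4$ of legs. Finally, we
realize the part of the depth-graded Grothendieck--Teichm\"uller Lie algebra
that is generated in depth one by Jacobi diagrams on an interval, up to a
central extension by diagrams with an odd number of legs.
\end{abstract}

\section*{Introduction}

The Kontsevich integral takes values in a space of Jacobi diagrams for which no
basis is known. Many of the closed formulas in the subject are written in terms
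of the simplest diagrams, the wheels $w_2,w_4,w_6,\ldots$ The value of the
unknot is an exponential of wheels (\cite{BLT}), and the coefficients of the
wheels in the value of a knot encode its Alexander polynomial. The weight system
of $\gl(1|1)$ vanishes whenever two wheels are joined along a spoke, and in the
simple diagram algebra modelled on $\gl(1|1)$ J.~Lieberum obtained a Drinfeld
associator in closed form (\cite{Lie}). In this paper we study the products of
wheels that are invisible to $\gl(1|1)$.

Let $\B_{g,n}$ be the $\Q$-vector space spanned by connected Jacobi diagrams
with $g\geq1$ loops and $n\geq1$ unlabeled legs, modulo the relations $(AS)$ and
$(IHX)$, and let $\B=\bigoplus\B_{g,n}$. For diagrams $D,D'$ with at least two
legs let $D\circ D'$ be the average of all ways of joining a leg of $D$ to a leg
of $D'$. This product is commutative and not associative. The operator
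$cD=w_2\circ D$ inserts a bubble into an edge of $D$. The first result describes
the quadratic relations between wheels.

\begin{theorem}\label{t:two}
Let $n>0$ be even. The products $w_{a+1}\circ w_{b+1}$ with $a,b$ odd and
$a+b=n$ span $\B_{2,n}$. For complex numbers $q_{ab}=q_{ba}$ we have
\[
\sum_{a,b} q_{ab}\; w_{a+1}\circ w_{b+1}=0 \quad\text{in }\B_{2,n}\otimes\C
\]
if and only if $\sum q_{ab}\alpha^a\beta^b$ is the odd period polynomial of a
cusp form of weight $n+2$ for $\SL_2(\Z)$.
\end{theorem}

The cusp forms of weights $12$ and $16$ give
\begin{eqnarray}
4\,c\,w_{10}&=&25\,w_4\circ w_8-21\,w_6\circ w_6,\label{e:ten}\\
36\,c\,w_{14}&=&245\,w_4\circ w_{12}-539\,w_6\circ w_{10}+330\,w_8\circ w_8 .
\nonumber
\end{eqnarray}
Since a critical $L$-value does not vanish, there is a formula of this kind
whenever a nonzero cusp form of weight $n+2$ exists. The missing weights
$4,6,8,10,14$ lead to the main result.

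\begin{theorem}\label{t:gen}
Let $\mathcal W\subset\B$ be the smallest subspace that is closed under $\circ$
and contains $w_2,w_4,w_6,w_8,w_{12}$. Then
\[
c^{(n-4)/2}\,w_n\in\mathcal W\qquad\text{for all even } n\geq4 .
\]
For $m\in\{4,6,8,12\}$ and $j\geq0$ the element $c^jw_m$ is not a linear
combination of iterated products of the other wheels.
\end{theorem}

Under the weight system of a metric Lie algebra, $w_n$ becomes $\tr(\ad x)^n$
and $\circ$ becomes the inner product of gradients, divided by the two degrees.
If the metric is the Killing form then $c=1$. Hence, for every Lie algebra or
superalgebra with nondegenerate Killing form, all adjoint traces are obtained
from those of degrees $4,6,8,12$ by formulas that do not depend on the algebra.
The Lie algebra $E_8$ shows that the degrees $8$ and $12$ are needed.

A {\em chain of three wheels} is a wheel with two further wheels joined to two
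of its spokes. At three loops the chains miss exactly one dimension.

\begin{theorem}\label{t:three}
For even $n\geq4$ the chains of three wheels span a hyperplane in $\B_{3,n}$. A
complement is spanned by a circle with two bubbles, with $2$ legs on one edge of
the first bubble and $n-2$ legs on one edge of the second.
\end{theorem}

In the theory of associators it is the even period polynomials that are
familiar. The Grothendieck--Teichm\"uller group acts simply transitively on
Drinfeld associators (\cite{Dri}). Its Lie algebra contains elements
$\sigma_3,\sigma_5,\ldots$ whose terms of depth one are $\ad_A^k(B)$,
$k=2,4,\ldots$, in the free Lie algebra on $A$ and $B$. Let $\ee$ be the Lie
algebra that these terms generate under the Ihara bracket. Its quadratic
relations come from cusp forms by work of Ihara and Takao (\cite{Iha},
\cite{Sch}). For even $k\geq2$ let $2\varepsilon_k$ be the diagram on an
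interval that consists of one chord carrying $k$ legs, and let $\EE$ be the Lie
algebra generated by the $\varepsilon_k$.

\begin{theorem}\label{t:depth}
The assignment $\varepsilon_k\mapsto\ad_A^k(B)$ extends to a surjective
homomorphism $\EE\to\ee$. Its kernel is central and consists of combinations of
diagrams with one leg on the interval and an even number of other legs. The
kernel is zero in depth two and in all odd depths, and it is annihilated by the
weight system of every complex semisimple Lie algebra.
\end{theorem}

The spaces $\B_{2,n}$ were determined by Dasbach (\cite{Das}), and the spaces
$\B_{3,n}$ by Nakatsuru for even $n$ and by Moskovich and Ohtsuki for odd $n$
(see \cite{MO}). We use their description of legs by polynomials, and
Proposition~\ref{p:planar} restates the results for even $n$. The operator $c$
is a multiple of Vogel's element $t$ (\cite{Vog}). Cusp forms were found in the
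two-loop part of a different graph complex by Conant, Kassabov and Vogtmann
(\cite{CKV}), and the Ihara--Takao relations recur among the derivations of the
fundamental Lie algebra of an elliptic curve (see \cite{Bro}). For a root system
our basic identity~(\ref{e:dumb}) is the classical rule for root strings, so for
simple Lie algebras the formulas like~(\ref{e:ten}) are relatives of Macdonald's
identities (\cite{Mac}). The elements $\varepsilon_k$ occur in the elliptic KZB
connection (\cite{CEE}). The proof of Theorem~\ref{t:depth} is a depth-graded
version of the idea of relating associators by twists (\cite{Dri}, \cite{LM}).

The principal open problem recalled in \cite{Lie} is whether Jacobi diagrams
detect the orientation of knots, that is, whether $\B_{g,n}\neq0$ for some odd
$n$. Kuperberg has shown that this does not happen for $g\leq4$ (\cite{Kup}). We
do not settle this problem. Nor do we decide whether the kernel in
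Theorem~\ref{t:depth} vanishes in all depths.

In Section~\ref{s:diag} we fix notation and describe diagrams with two and three
loops by symmetric polynomials. Theorem~\ref{t:two} is proved in
Section~\ref{s:two} and Theorem~\ref{t:gen} in Section~\ref{s:gen}.
Section~\ref{s:three} contains the proof of Theorem~\ref{t:three}. In
Section~\ref{s:depth} we prove Theorem~\ref{t:depth} and deduce the Ihara--Takao
relations for wheels with two labeled spokes.

\section{Diagrams and polynomials}\label{s:diag}

We write diagrams as formulas in a metric Lie algebra. A trivalent vertex is a
bracket, an edge is the inner product $\langle\ ,\ \rangle$ or the Casimir
tensor $e_i\otimes e_i$ (repeated indices are summed), and each unlabeled leg is
the same variable $x$. A diagram with one labeled leg is a vector, and a diagram
with two labeled legs is an operator. Computations that use only antisymmetry,
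invariance of the inner product and the Jacobi identity are applications of
$(AS)$ and $(IHX)$.

Put $X=\ad x$. This is a skew-adjoint derivation with $Xx=0$. Define
\[
w_n=\tr X^n,\qquad F_a=[X^ae_i,e_i],\qquad K_a=\ad(X^ae_i)\ad(e_i).
\]
Then $\langle F_a,z\rangle=\tr(\ad z\, X^a)$. So $F_a$ is the wheel $w_{a+1}$
with one labeled spoke, and
\[
w_{a+1}\circ w_{b+1}=\langle F_a,F_b\rangle .
\]
The operator $K_a$ is a bubble with $a$ legs on one of its edges.

\begin{lemma}\label{l:basic}
(1) Every vector $v$ given by a diagram satisfies $Xv=0$.

(2) We have $F_a=0$ for even $a$, and $\ad F_a=2K_a$ for odd $a$.

(3) We have $c(D\circ D')=(cD)\circ D'$.
\end{lemma}
\begin{proof}
(1) The derivation $X$ annihilates $x$, the bracket, the inner product and the
Casimir tensor.

(2) Use $X^ae_i\otimes e_i=(-1)^ae_i\otimes X^ae_i$ and
$\ad F_a=[\ad(X^ae_i),\ad e_i]$.

(3) We have $F_1=K_0x$, so $c$ inserts $K_0$ into a leg. The operator $K_0$ is
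self-adjoint and commutes with all $\ad z$. It can therefore be moved to any
edge of a connected diagram.
\end{proof}

Since $[x,x]=0$, a nonzero diagram in $\B_{g,n}$ with $g\geq2$ is obtained from
a trivalent graph $\Gamma$, its {\em core}, by inserting powers of $X$ into the
edges. Record an insertion into the oriented edge $e$ by a variable $\xi_e$.
Reversing $e$ changes the sign of $\xi_e$, and the variables of the three edges
leaving a vertex have sum zero. Thus a polynomial $P$ in the $\xi_e$, modulo
these linear relations, defines an element $\Gamma(P)\in\B$.

\begin{lemma}\label{l:span}
The space $\B_{2,n}$ is spanned by diagrams whose core is the theta graph, and
$\B_{3,n}$ is spanned by diagrams whose core is the tetrahedron.
\end{lemma}
\begin{proof}
An edge of the core that joins a vertex to itself is a vector $F_a$. By
Lemma~\ref{l:basic} the diagram is zero, or this vector can be replaced by a
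bubble at the vertex where it is attached. Repeating this removes all such
edges. The remaining cores are the theta graph for $g=2$, and the tetrahedron
and the circle with two bubbles for $g=3$. In the last graph choose an edge
outside the bubbles and move all legs off it. The relation $(IHX)$ at this edge
gives two tetrahedra.
\end{proof}

Now evaluate diagrams in $\gl_N$ with the trace form at a diagonal matrix
$x=(x_1,\ldots,x_N)$. By \cite{BN}, Section~6, the value of $\Gamma(P)$ is a
signed sum over the thickenings of $\Gamma$ to oriented surfaces. For each
thickening one sums over all labelings of the boundary circles by
$1,\ldots,N$, and one substitutes $\xi_e=x_i-x_j$ if $i$ and $j$ are the labels
on the left and right of $e$. A thickening has at most $g+1$ boundary circles.
So the value of $D\in\B_{g,n}$ has the form
\[
\sum_{b\leq g+1}\ \sum_{i_1,\ldots,i_b}P_b(x_{i_1},\ldots,x_{i_b})
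\]
with symmetric polynomials $P_b$ that are independent of $N$. They are uniquely
determined by $D$, because $N$ and the power sums of $x$ are algebraically
independent. We define $\pi(D)=P_{g+1}$.

\begin{prop}\label{p:planar}
For $g=2,3$ and even $n>0$ the map $\pi$ is an isomorphism from $\B_{g,n}$ to
the space of symmetric, translation invariant, homogeneous polynomials of degree
$n$ in $x_1,\ldots,x_{g+1}$.
\end{prop}
\begin{proof}
Draw the theta graph or the tetrahedron $\Gamma$ on the sphere and number its
$g+1$ faces. The substitution $\xi_e=x_i-x_j$ identifies polynomials in the
$\xi_e$ with translation invariant polynomials. Every permutation of the faces
is induced by a symmetry of the drawing. A symmetry that reverses the
orientation of the sphere reverses $2g-2$ cyclic orders and exchanges left and
right. It therefore contributes the sign $(-1)^{2g-2}(-1)^n=1$. Hence
$\Gamma(P)=\Gamma(\Sym P)$, where $\Sym$ is the average over all permutations.
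The only planar thickenings of $\Gamma$ are the drawing and its mirror image, so
$\pi(\Gamma(P))=\pm2\Sym P$. Now apply Lemma~\ref{l:span}.
\end{proof}

\section{Products of two wheels}\label{s:two}

Let $S_k$ be the space of cusp forms of weight $k$ for $\SL_2(\Z)$. The period
polynomial of $f\in S_{n+2}$ is
\[
r_f(\alpha,\beta)=\int_0^{i\infty}f(\tau)(\alpha-\tau\beta)^n\,d\tau .
\]
Let $r_f^-$ be its part that is odd in $\alpha$, and hence in $\beta$. From now
on we put $\gamma=-\alpha-\beta$. We use the theorem of Eichler and Shimura in
the following form (see \cite{KZ}, Section~1.1).

\begin{fact}\label{f:ES}
For even $n>0$ the map $f\mapsto r_f^-$ is an isomorphism from $S_{n+2}$ to the
space of homogeneous $Q\in\C[\alpha,\beta]$ of degree $n$ that are odd in each
variable and satisfy $Q(\alpha,\beta)=Q(\beta,\alpha)$ and
\begin{equation}\label{e:cyc}
Q(\alpha,\beta)+Q(\beta,\gamma)+Q(\gamma,\alpha)=0 .
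\end{equation}
\end{fact}

For polynomials that are odd in each variable these two conditions are the usual
period relations $Q(\alpha,\beta)+Q(\beta,-\alpha)=0$ and
$Q(\alpha,\beta)+Q(\alpha-\beta,\alpha)+Q(-\beta,\alpha-\beta)=0$.

\medskip

\begin{proof}[Proof of Theorem~\ref{t:two}]
Define a linear map $\theta$ from binary forms of degree $n$ to $\B_{2,n}$ by
\[
\theta(\alpha^a\beta^b)=\bigl\langle[X^ae_i,X^be_j],[e_i,e_j]\bigr\rangle .
\]
Up to a global sign this is the map $P\mapsto\Gamma(P)$ for the theta graph,
with $\alpha=x_1-x_2$, $\beta=x_2-x_3$ and $\gamma=x_3-x_1$. By
Proposition~\ref{p:planar} and its proof, $\theta$ is surjective and invariant
under permutations of $x_1,x_2,x_3$, and $\theta(P)=0$ if and only if
$\Sym P=0$.

In the Jacobi identity
\[
\langle[p,q],[r,s]\rangle+\langle[q,r],[p,s]\rangle+\langle[r,p],[q,s]\rangle=0
\]
put $p=X^ae_i$, $q=e_i$, $r=X^be_j$ and $s=e_j$. The second term becomes
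$(-1)^a\theta(\alpha^a\beta^b)$ and the third becomes
$-\theta(\alpha^a\beta^b)$. For odd $a,b$ we obtain
\begin{equation}\label{e:dumb}
w_{a+1}\circ w_{b+1}=\langle F_a,F_b\rangle=2\,\theta(\alpha^a\beta^b).
\end{equation}
Let $Q=\sum q_{ab}\alpha^a\beta^b$ be as in the theorem. The transposition of
$x_1$ and $x_3$ sends $(\alpha,\beta)$ to $(-\beta,-\alpha)$ and fixes $Q$.
Therefore $3\Sym Q$ is the left side of~(\ref{e:cyc}). The description of the
relations now follows from~(\ref{e:dumb}) and Fact~\ref{f:ES}.

Let $\lambda$ be a linear form on $\B_{2,n}$ that vanishes on all products of
two wheels. By~(\ref{e:dumb}) the form $\lambda\theta$ is invariant under
$(\alpha,\beta)\mapsto(-\alpha,\beta)$. It is also invariant under
$(\alpha,\beta)\mapsto(-\alpha,\alpha+\beta)$ and
$(\alpha,\beta)\mapsto(-\beta,-\alpha)$, which are transpositions. The group
generated by these substitutions contains both elementary matrices, and hence
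$\SL_2(\Z)$. Binary forms of degree $n>0$ are a nontrivial irreducible
representation of $\SL_2(\Z)$. So $\lambda\theta=0$, and $\lambda=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:gen}}\label{s:gen}

\begin{lemma}\label{l:step}
Let $n=10$, or let $n\geq14$ be even. Then $c\,w_n$ is a rational linear
combination of products $w_k\circ w_l$ with even $k,l\geq4$ and $k+l=n+2$.
\end{lemma}
\begin{proof}
For these $n$ there is a normalized Hecke eigenform $f\in S_{n+2}$. The
coefficient of $\alpha\beta^{n-1}$ in $r_f^-$ is a nonzero multiple of
$\int_0^{i\infty}f(\tau)\tau^{n-1}d\tau$, and thus of $L(f,n)$. By Hecke's
estimate the Euler product of $L(f,s)$ converges absolutely for $s>n/2+2$. Since
$n>4$ we get $L(f,n)\neq0$. Theorem~\ref{t:two} now gives a relation over $\C$
in which $w_2\circ w_n=c\,w_n$ has a nonzero coefficient. The space of relations
is defined over $\Q$, so there is a rational relation with the same property.
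\end{proof}

We prove the first assertion of Theorem~\ref{t:gen} by induction on $n$. It
holds for $n=4,6,8,12$ because $c\mathcal W\subset\mathcal W$. For the other $n$
apply $c^{(n-6)/2}$ to the formula of Lemma~\ref{l:step}. By
Lemma~\ref{l:basic}(3) each product becomes
\[
c^{(n-6)/2}(w_k\circ w_l)
=\bigl(c^{(k-4)/2}w_k\bigr)\circ\bigl(c^{(l-4)/2}w_l\bigr),
\]
which lies in $\mathcal W$ because $k,l<n$.

For the second assertion notice that the number of legs minus two is additive
under $\circ$. Hence only wheels with fewer than $m$ spokes can occur in an
expression for $c^jw_m$. We evaluate such an expression in a simple Lie algebra.
There $c$ is a nonzero scalar. With $q=\langle x,x\rangle$, Euler's identity
gives $q^k\circ P=q^{k-1}P$ for every homogeneous polynomial $P$ of positive
degree.

For $m=4$ the expression would give $c^jw_4=0$, which is false for
$\mathrm{sl}_2$.

For $m=6$ we use $\mathrm{sl}_3$. There $w_2$ and $w_4$ are multiples of powers
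of $q$, so $w_6/w_2^3$ would be constant. Let the three positive roots take the
values $(1,1,2)$, and then $(1,0,1)$. This quotient is $11/144$ in the first
case and $9/144$ in the second.

For $m=8$ and $m=12$ we use $E_8$, whose invariants of degree at most $6$ are
polynomials in $q$. For $m=8$ the quotient $w_8/q^4$ would be constant. A
product with $12$ legs contains at most one factor $w_8$, so for $m=12$ the
quotient $w_{12}/q^6$ would be an affine function of $w_8/q^4$. In the standard
coordinates of the root system we obtain the following table, where $N_j$ is the
number of roots $\mu$ with $|\mu(x)|=j$.
\[
\begin{array}{c|ccc|cc}
x & N_1 & N_2 & N_3 & w_8/q^4 & w_{12}/q^6\\ \hline
(1,1,0,\ldots,0) & 112 & 2 & 0 & 39 & 519/4\\
(2,0,\ldots,0) & 128 & 28 & 0 & 57/2 & 897/32\\
(2,1,1,0,\ldots,0) & 108 & 54 & 4 & 31 & 1811/36
\end{array}
\]
The first quotient is not constant. The three points in the last two columns are
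not collinear, because the slopes from the second point to the other two are
$155/16$ and $1283/144$. This proves Theorem~\ref{t:gen}.\hfill$\Box$

\section{Chains of three wheels}\label{s:three}

Fix an even $n\geq4$. By Lemma~\ref{l:basic}(1) the operators $\ad F_a$ commute
with $X$. The chains are therefore the diagrams $\tr(X^m\ad F_a\,\ad F_b)$. The
remaining diagram in Theorem~\ref{t:three} is $\tr(K_2K_{n-2})$.

Let $H$ be a symmetric homogeneous polynomial of degree $n$ on the hyperplane
$u_1+u_2+u_3+u_4=0$. There is a unique linear form on translation invariant
polynomials of degree $n$ that sends $(\sum u_ix_i)^n/n!$ to $H(u)$, and every
$S_4$-invariant linear form arises in this way. Let $\lambda_H$ be its
composition with $\pi$. By Proposition~\ref{p:planar} the map
$H\mapsto\lambda_H$ is an isomorphism onto the dual space of $\B_{3,n}$. We
extend $\lambda_H$ by zero to diagrams with other numbers of legs, and we apply
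it to the generating series
\[
F(u)=\sum_a \frac{u^a}{a!}F_a,\qquad K(u)=\sum_a\frac{u^a}{a!}K_a .
\]
Define
\[
N_H(w;u,v)=\sum_{\eta,\zeta=\pm1}
H\Bigl(w+\frac{\eta u+\zeta v}{2},\,-w+\frac{\eta u+\zeta v}{2},\,
-\eta u,\,-\zeta v\Bigr).
\]

\begin{lemma}\label{l:N}
The form $\lambda_H$ vanishes on all chains if and only if $N_H$ does not depend
on $w$.
\end{lemma}
\begin{proof}
In $\gl_N$ we have $F(u)=\sum_{i,k}e^{u(x_i-x_k)}(E_{ii}-E_{kk})$. The
eigenvalue of $\ad F(u)$ on $E_{ij}$ is thus
\[
\bigl(e^{u(x_i-x_j)/2}-e^{-u(x_i-x_j)/2}\bigr)
\sum_k\sum_{\eta=\pm1}e^{\eta u((x_i+x_j)/2-x_k)} .
\]
Let $D_u\phi(w)=\phi(w+u/2)-\phi(w-u/2)$. It follows that
\[
\lambda_H\bigl(\tr(e^{wX}\ad F(u)\,\ad F(v))\bigr)=D_uD_vN_H .
\]
On polynomials, $D_uD_v$ is the product of $uv\,\partial_w^2$ and an invertible
operator. So the right side vanishes if and only if $\partial_w^2N_H=0$. Since
$N_H$ is even in $w$, this means that $N_H$ does not depend on $w$.
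\end{proof}

\begin{lemma}\label{l:one}
The polynomials $H$ for which $N_H$ does not depend on $w$ form a space of
dimension at most one.
\end{lemma}
\begin{proof}
Use the coordinates $p=u_1+u_2$, $q=u_1+u_3$, $r=u_1+u_4$. The group
$S_4\times\{\pm1\}$ acts on them by all signed permutations. So $H=h(p,q,r)$,
where $h$ is symmetric and even in each variable. Put $s=(u+v)/2$, $d=(u-v)/2$
and $\phi(s,d,w)=h(2s,w-d,w+d)$. Then
\[
N_H=2\phi(s,d,w)+2\phi(d,s,w).
\]
Assume $\partial_wN_H=0$ and let $\psi=\partial_s\partial_d\partial_w\phi$. Then
$\psi$ changes sign when $s$ and $d$ are exchanged. It is invariant when $d$ and
$w$ are exchanged, because $\phi$ is. The product of these two transpositions
has order three and acts on $\psi$ by $-1$. Hence $\psi=0$, that is,
\[
\partial_p(\partial_r^2-\partial_q^2)\,h=0 .
\]
Write $n=2m$ and
\[
h=\sum_{i+j+k=m}h_{ijk}\,\frac{p^{2i}q^{2j}r^{2k}}{(2i)!\,(2j)!\,(2k)!}.
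\]
The equation says that $h_{i,j+1,k}=h_{i,j,k+1}$ for $i\geq1$. For
$1\leq i\leq m-1$ this and the symmetry of $h$ give
$h_{ijk}=h_{i,1,m-i-1}=h_{1,m-1,0}$. So all coefficients with at least two
nonzero indices are equal. The symmetric $h$ with this property form a space of
dimension two. It contains $p^n+q^n+r^n$, for which the coefficient of $w^n$ in
$N_H$ is $8$. The solutions therefore form a proper subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $H$ be the part of degree $n$ of $\prod_{i=1}^4\sinh u_i$. We have
$\sinh(s+w)\sinh(s-w)=\sinh^2s-\sinh^2w$. So $N_H$ is the part of degree $n$ of
\[
2\sinh u\,\sinh v\,(\sinh^2s-\sinh^2d),
\]
and $\lambda_H$ vanishes on all chains by Lemma~\ref{l:N}.

In $\gl_N$ we have
\[
K(u)E_{ij}=\sum_k\bigl(e^{u(x_i-x_k)}+e^{u(x_k-x_j)}\bigr)E_{ij}
-2\delta_{ij}\sum_k\cosh\bigl(u(x_i-x_k)\bigr)E_{kk}.
\]
Only the first sum contributes terms with four free indices to $\tr(K(u)K(v))$.
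Therefore
\[
\lambda_H\bigl(\tr(K(u)K(v))\bigr)=2H(u+v,0,-u,-v)+2H(u,-u,v,-v).
\]
This is the part of degree $n$ of $2\sinh^2u\,\sinh^2v$, in which $u^2v^{n-2}$
has a positive coefficient. Hence $\lambda_H(\tr(K_2K_{n-2}))\neq0$. By
Lemmas~\ref{l:N} and~\ref{l:one} the chains span the kernel of $\lambda_H$.
\end{proof}

\section{Wheels and the Ihara bracket}\label{s:depth}

Let $\A_m$ be the algebra of Jacobi diagrams on $m$ intervals with additional
unlabeled legs $x$, in which every component meets an interval, modulo $(STU)$,
$(AS)$ and $(IHX)$. In our notation its elements are polynomials in $x$ with
values in $U(\g)^{\otimes m}$. The elements of the introduction are
\[
\varepsilon_k=\tfrac12\,(X^ke_i)\,e_i\in\A_1\qquad(k=2,4,\ldots).
\]
The {\em depth} of a diagram is half the number of its univalent and trivalent
vertices minus the number of legs $x$. This is a grading of $\A_1$, and
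$\varepsilon_k$ has depth one. A diagram with exactly one leg on the interval is
connected, and its depth is its number of loops.

Let $\Delta:\A_1\to\A_2$ be the doubling of the interval. By the
Poincar\'e--Birkhoff--Witt theorem for diagrams (\cite{BN}, Theorem~8; see
\cite{BLT} for diagrams with additional legs), symmetrization identifies $\A_m$
with a space of diagrams whose legs are labeled by $x,y_1,\ldots,y_m$. Under
this identification $\Delta$ is the substitution $y\mapsto y_1+y_2$.

We also use the invariance of diagrams in the following form. For a vector $z$
and $R\in\A_1$, the commutator $[z,R]$ is the sum of all ways of replacing one
leg $x$ of $R$ by $[z,x]$. By Lemma~\ref{l:basic}(1), every diagram with exactly
one leg on the interval is therefore central in $\A_1$. In particular $x$ is
central.

Let $L$ be the free Lie algebra on $A$ and $B$. For $\psi\in L$ let $D_\psi$ be
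the derivation with $D_\psi(A)=0$ and $D_\psi(B)=[B,\psi]$. The Ihara bracket is
\[
\{\psi,\psi'\}=D_\psi(\psi')-D_{\psi'}(\psi)+[\psi,\psi'] .
\]
Let $t=e_i\otimes e_i$, and define a homomorphism of Lie algebras
$\rho:L\to\A_2$ by $\rho(A)=1\otimes x$ and $\rho(B)=t$.

\begin{lemma}\label{l:rho}
The map $\rho$ is injective.
\end{lemma}
\begin{proof}
The degree of $\psi$ in $B$ is the depth of $\rho(\psi)$, so we may assume that
$\psi$ is homogeneous of degree $d$ in $B$. Evaluate $\rho(\psi)$ in $\gl_N$,
let the second factor act on $\Q^N$, and take the symbol of degree $d$ in the
first factor. The result is $\psi(x,M)$ for two generic $N\times N$ matrices $x$
and $M$. If it vanishes for all $N$, then $\psi=0$.
\end{proof}

We say that $R\in\A_1$ is a {\em lift} of $\psi\in L$ if
\[
\Delta R=R\otimes1+1\otimes R+\rho(\psi).
\]
For even $k$ the tensor $e_i\otimes X^ke_i=\rho(\ad_A^k(B))$ is symmetric. Hence
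$\varepsilon_k$ is a lift of $\ad_A^k(B)$.

\begin{lemma}\label{l:lift}
If $R$ and $R'$ are lifts of $\psi$ and $\psi'$, then $[R,R']$ is a lift of
$\{\psi,\psi'\}$.
\end{lemma}
\begin{proof}
Let $E=R\otimes1+1\otimes R$, and define $E'$ in the same way. The element $E$
commutes with $1\otimes x$. Since $t$ commutes with the image of $\Delta$, we
have $[E,t]=[t,\rho(\psi)]$. Therefore $[E,\rho(\phi)]=\rho(D_\psi\phi)$ for all
$\phi\in L$. It follows that
\[
\Delta[R,R']=[E+\rho(\psi),E'+\rho(\psi')]=[E,E']+\rho(\{\psi,\psi'\}),
\]
and $[E,E']=[R,R']\otimes1+1\otimes[R,R']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:depth}]
By Lemmas~\ref{l:rho} and~\ref{l:lift} every $R\in\EE$ is a lift of a unique
$\psi\in\ee$, and $R\mapsto\psi$ is a surjective homomorphism that preserves the
depth. Let $R$ be an element of depth $d$ in the kernel. Then
$R(y_1+y_2)=R(y_1)+R(y_2)$. Setting $y_1=y_2$ shows that $R$ is a combination of
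diagrams with exactly one leg on the interval. So $R$ is central. These diagrams
have $d$ loops, and they have an even number of legs $x$ because all generators
do.

The antipode of $\A_1$ reverses the order of the legs on the interval and
multiplies by $-1$ for each of them. It is an anti-automorphism that fixes the
$\varepsilon_k$, so it multiplies $R$ by $(-1)^{d-1}$. It also multiplies $R$ by
$-1$. Hence $R=0$ for odd $d$.

Let $d=2$, and label the leg on the interval by $z$. By Lemma~\ref{l:basic}(1) a
diagram that contains $[x,z]$ vanishes. So $\ad z$ is inserted into an edge of
the core and commutes there with $X$. In total we have an odd number of
commuting skew-adjoint insertions. If the core is the theta graph, then
exchanging its two vertices transposes every insertion and changes the sign of
the diagram. If the core consists of two circles joined by an edge, then the
vertex relation shows that an insertion into that edge gives zero. Otherwise one
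of the circles carries an even number of insertions and vanishes as in
Lemma~\ref{l:basic}(2). Thus $R=0$.

Finally let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra
$\mathfrak h$. Then $R$ defines a polynomial map $v:\g\to\g$ that commutes with
all isometric automorphisms and satisfies $v(-x)=v(x)$. For regular
$x\in\mathfrak h$ we have $v(x)\in\mathfrak h$, because $[x,v(x)]=0$. The
Chevalley involution acts on $\mathfrak h$ by $-1$, so $v(-x)=-v(x)$ for these
$x$. Hence $v$ vanishes on the dense set of regular semisimple elements, and
$v=0$.
\end{proof}

In particular, for $\g$ semisimple and $x\in\mathfrak h$, the assignment
\[
\ad_A^k(B)\longmapsto\tfrac12\sum_{\mu}\mu(x)^k\,e_\mu e_{-\mu}
\]
extends to a homomorphism of Lie algebras $\ee\to U(\g)$. Here $\mu$ runs over
the roots and $\langle e_\mu,e_{-\mu}\rangle=1$.

We conclude with the counterpart of Theorem~\ref{t:two} for even period
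polynomials. Let $Q=\sum q_{ab}\alpha^a\beta^b$ be homogeneous, with even
$a,b\geq2$ and $q_{ab}=-q_{ba}$. The theorem of Ihara and Takao, in the explicit
form due to Schneps (\cite{Iha}, \cite{Sch}), states that
$\sum q_{ab}\{\ad_A^a(B),\ad_A^b(B)\}=0$ if and only if $Q$
satisfies~(\ref{e:cyc}).

\begin{coro}
For $Q$ as above, the relation $\sum q_{ab}[K_a,K_b]=0$ holds between diagrams
with two labeled legs if and only if $Q$ satisfies~(\ref{e:cyc}). For example,
$[K_2,K_8]=3[K_4,K_6]$.
\end{coro}
\begin{proof}
If $Q$ satisfies~(\ref{e:cyc}), then
$\sum q_{ab}[\varepsilon_a,\varepsilon_b]=0$ by the case of depth two of
Theorem~\ref{t:depth}. Turning the interval into an ordinary edge sends
$2\varepsilon_k$ to $K_k$.

For the converse we evaluate in $\mathrm{sl}_3$ at $x\in\mathfrak h$. Let
$\alpha,\beta,\gamma$ be three roots with sum zero. For a root $\mu$ let $P_\mu$
be the operator $z\mapsto\mu(z)[e_\mu,e_{-\mu}]$ on $\mathfrak h$. On
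$\mathfrak h$ we have
\[
K_k=2\bigl(\alpha(x)^kP_\alpha+\beta(x)^kP_\beta+\gamma(x)^kP_\gamma\bigr).
\]
Since $P_\alpha+P_\beta+P_\gamma$ is a scalar, we have
$[P_\alpha,P_\beta]=[P_\beta,P_\gamma]=[P_\gamma,P_\alpha]$, and this commutator
is not zero. So $\sum q_{ab}[K_a,K_b]$ acts on $\mathfrak h$ as
$8[P_\alpha,P_\beta]$ times the value at $x$ of the left side of~(\ref{e:cyc}).
\end{proof}

\begin{thebibliography}{CKV}

\bibitem[BN]{BN} D.~Bar-Natan, {\em On the Vassiliev knot invariants}, Topology
{\bf 34} (1995), 423--472.

\bibitem[BLT]{BLT} D.~Bar-Natan, T.~Q.~T.~Le and D.~P.~Thurston, {\em Two
applications of elementary knot theory to Lie algebras and Vassiliev
invariants}, Geom.\ Topol.\ {\bf 7} (2003), 1--31.

\bibitem[Bro]{Bro} F.~Brown, {\em Zeta elements in depth 3 and the fundamental
Lie algebra of a punctured elliptic curve}, arXiv:1504.04737.

\bibitem[CEE]{CEE} D.~Calaque, B.~Enriquez and P.~Etingof, {\em Universal KZB
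equations: the elliptic case}, Algebra, arithmetic, and geometry, Vol.~I, Progr.\
Math.\ {\bf 269} (2009), 165--266.

\bibitem[CKV]{CKV} J.~Conant, M.~Kassabov and K.~Vogtmann, {\em Hairy graphs and
the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and
$\mathrm{Aut}(F_n)$}, J.\ Topol.\ {\bf 6} (2013), 119--153.

\bibitem[Das]{Das} O.~T.~Dasbach, {\em On the combinatorial structure of
primitive Vassiliev invariants II}, J.\ Combin.\ Theory Ser.~A {\bf 81} (1998),
127--139.

\bibitem[Dri]{Dri} V.~G.~Drinfeld, {\em On quasitriangular quasi-Hopf algebras
and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad
Math.\ J.\ {\bf 2} (1991), 829--860.

\bibitem[Iha]{Iha} Y.~Ihara, {\em Some arithmetic aspects of Galois actions in
the pro-$p$ fundamental group of $\mathbb P^1-\{0,1,\infty\}$}, Proc.\ Sympos.\
Pure Math.\ {\bf 70} (2002), 247--273.

\bibitem[KZ]{KZ} W.~Kohnen and D.~Zagier, {\em Modular forms with rational
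periods}, Modular forms (R.~A.~Rankin, ed.), Ellis Horwood (1984), 197--249.

\bibitem[Kup]{Kup} G.~Kuperberg, {\em Odd Vassiliev invariants vanish at four
loops}, arXiv:2608.11334.

\bibitem[LM]{LM} T.~Q.~T.~Le and J.~Murakami, {\em The universal
Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math.\
{\bf 102} (1996), 41--64.

\bibitem[Lie]{Lie} J.~Lieberum, {\em The Drinfeld associator of $\gl(1|1)$},
arXiv:math/0204346.

\bibitem[Mac]{Mac} I.~G.~Macdonald, {\em Affine root systems and Dedekind's
$\eta$-function}, Invent.\ Math.\ {\bf 15} (1972), 91--143.

\bibitem[MO]{MO} D.~Moskovich and T.~Ohtsuki, {\em Vanishing of 3-loop Jacobi
diagrams of odd degree}, J.\ Combin.\ Theory Ser.~A {\bf 114} (2007), 919--930.

\bibitem[Sch]{Sch} L.~Schneps, {\em On the Poisson bracket on the free Lie
algebra in two generators}, J.\ Lie Theory {\bf 16} (2006), 19--37.

\bibitem[Vog]{Vog} P.~Vogel, {\em Algebraic structures on modules of diagrams},
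J.\ Pure Appl.\ Algebra {\bf 215} (2011), 1292--1339.

\end{thebibliography}
\end{document}
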